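# Sharp threshold and sub-$\hbar$ resolution for the quantal-classical correspondence of parametrically-dependent eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kernel $P(n|m)=|\langle n(x)|m(x_0)\rangle|^2$ of a smooth Hamiltonian, such as that of a cavity with soft walls and a piston. Cohen and Heller argued that it is classical for $\delta x\gg\hbar^{2/3}$, on energy scales larger than $\hbar^{2/3}$. We prove that the necessary and sufficient condition is $\delta x\gg\hbar$. The classical band is then reproduced in total variation, by a single reference eigenstate, at any energy resolution coarser than $\hbar$. The agreement persists at every fixed fraction of $\hbar$, provided no finite fraction of the classical orbits share a return time. We verify this condition for analytic mixing systems and for almost every piston.

---

Let a particle of unit mass have the Hamiltonian $\mathcal H(Q,P;x)=\frac12|P|^2+V(Q;x)$, where $V$ is smooth and $Q$ ranges over a closed connected Riemannian manifold of dimension $d$. The example to keep in mind is a cavity with soft walls, placed in a large flat torus, with $x$ the position of a piston. The eigenstates $|n(x)\rangle$, of energies $E_n(x)$, define the parametric kernel

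$$P(n|m)=|\langle n(x)|m(x_0)\rangle|^2 .\tag{1}$$

For one reference state $m$, this is a probability distribution $\mathsf P$ of the energy transfer $E_n(x)-E_m(x_0)$. We ask how large $\delta x=x-x_0$ must be for $\mathsf P$ to become classical, and how finely it may then be resolved.

Cohen and Heller [1] proposed a route from perturbative to classical behavior through four scales, $\delta x_c^{\rm qm}\ll\delta x_{\rm NU}\ll\delta x_{\rm prt}\ll\delta x_{\rm SC}$. Their argument for correspondence requires energies larger than the Airy thickness $\Delta_{\rm SC}\propto\hbar^{2/3}$ of a Wigner function. It gives $\delta x_{\rm SC}=(\ell\lambda_B^2)^{1/3}\propto\hbar^{2/3}$, where $\ell$ is the penetration depth of the wall and $\lambda_B$ is the wavelength. Cohen and Kottos [2] studied the state-averaged kernel numerically, and regarded $\delta x\gg\delta x_{\rm prt}\propto\hbar$ as necessary rather than sufficient. Hard walls were treated in [3], and fluctuations about the classical profile in [4].

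The classical envelope can also be obtained from short-time dynamics [5], or from the dephasing approximation [6,7]. The short-time argument gives only weak convergence, which resolves fixed fractions of the band. Longer orbits add oscillations on the energy scale $\hbar$, which were analyzed semiclassically in [8] with both energies smoothed. Our main task is to control these oscillations for one eigenstate. The closest rigorous results that we know are the quantum ergodic restriction theorems [9,10]. They concern a fixed hypersurface, and discard a further set of eigenstates that depends on it. We follow instead the idea in [11] of using only the limiting Wigner function.

Write $\epsilon=\delta x\in(0,\epsilon_0]$, and let $\mathcal H_\epsilon=\mathcal H_0+\epsilon F_\epsilon(Q)$ be the Hamiltonian at $x_0+\epsilon$, so that $F_0=\partial_xV$. Its classical flow is $\psi^\epsilon_t$, and $\phi_t=\psi_t^0$. Limits are taken along a sequence $\hbar\to0$ for which $E_m\to E$ and the Wigner functions of $u=|m(x_0)\rangle$ converge:

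$$\langle u,\hat a u\rangle\to\langle a\rangle:=\int a\,d\mu\qquad(a\in C_c^\infty).\tag{2}$$

Here $\hat a$ is the quantization of $a$. Any sequence with $E_m\to E$ has such a subsequence, and $\mu$ is a $\phi_t$-invariant probability measure on $\Sigma=\{\mathcal H_0=E\}$ [12]. If the motion is ergodic throughout a regular energy interval, then $\mu$ is microcanonical once a vanishing fraction of the eigenstates is omitted [10,13]. We never average over $m$.

We first list the results, and then give the proofs. Put

$$s=\frac{\epsilon}{\hbar},\qquad c_n=\frac{E_n(x)-E_m(x_0)}{\epsilon},\qquad \omega_n=sc_n .$$

Fix any probability density $\chi$. Viewed with *energy resolution* $\hbar/T$, the kernel becomes

$$p(c)=\sum_nP(n|m)\;sT\,\chi\big(sT(c-c_n)\big).\tag{3}$$

We write $\|\cdot\|_T$ for the $L^1$ norm of a signed distribution after this smearing.

Suppose that $\epsilon\to\epsilon_*\ge0$. Set $F=F_{\epsilon_*}$, $\psi_t=\psi_t^{\epsilon_*}$, $\dot F=P\cdot\nabla F$ and $\Omega=\{\dot F\neq0\}$. The *classical profile* is the distribution of $F$ under $\mu$. We shall see that the part contributed by $\Omega$ has a density $\rho(c)$, which we call the *band*. Hence

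$$\mu|_\Omega=\int\nu_c\,dc,$$

where $\nu_c$ is a measure of mass $\rho(c)$ on the section $\Gamma_c=\Sigma\cap\Omega\cap\{F=c\}$. This section lies on both the initial and the final energy surface. The *return condition* is that, for almost every $c$,

$$\nu_c\{z:\ \psi_tz\in\Gamma_c\}=0\qquad\text{for all }t>0.\tag{4}$$

All orbits may return to the section, but no finite fraction may do so at the same instant. Our main result is as follows.

**(I)** *Let $s\to\infty$, and let $J\subset\mathbb R$ be closed, with $\mu(\dot F=0,\ F\in J)=0$. Then*

$$\int_J|p(c)-\rho(c)|\,dc\to0\tag{5}$$

*whenever $T\to0$ and $sT\to\infty$. Under (4), the limit (5) also holds for every fixed $T$, however large. Conversely, if $s$ stays bounded and $\mu(\Omega)>0$, the distribution of $c_n$ does not converge to the classical profile, even weakly.*

The ratio $\delta x/\hbar$ may diverge arbitrarily slowly, and $\delta x$ need not be classically small. Under (4), a diagonal argument gives (5) at some resolution $o(\hbar)$. Condition (4) cannot simply be dropped: in a one-dimensional well the level spacing is of order $\hbar$, and $p$ is a comb for large $T$.

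For the next two results we assume that $d\ge2$, that $E$ is a regular value of $\mathcal H_0$, and that $\mu$ has a density with respect to the microcanonical measure. Let $\mathsf P_{\rm DR}$ be the line shape of the dephasing approximation [6,7],

$$\int e^{-i\omega t}\,d\mathsf P_{\rm DR}(\omega)=\Big\langle\exp\Big(-is\int_0^tF_\epsilon\circ\phi_r\,dr\Big)\Big\rangle .\tag{6}$$

**(II)** *Let the manifold, the metric and $V$ be real analytic. For every $\epsilon\in[0,\epsilon_0]$, let $F_\epsilon$ be nonconstant, and let $\psi^\epsilon_t$ be topologically mixing on each of its energy surfaces that meets $\Sigma$. Then (4) holds, and (I) applies with $J=\mathbb R$. Moreover, for every fixed $T$,*

$$\sup_{0<\epsilon\le\epsilon_0}\|\mathsf P-\mathsf P_{\rm DR}\|_T\to0 .\tag{7}$$

By a *piston* we mean a perturbation localized in a closed region $\Pi$ with piecewise smooth boundary. On each compact set disjoint from $\Pi$, we require $F_\epsilon=0$ for small $\epsilon$. We write $F_0=qB$, where the smooth function $B$ vanishes outside $\Pi$ and is nonzero almost everywhere in $\Pi$. In a cavity, $B$ is the wall force and $q$ is the shape of the displacement.

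"Almost every $q$" refers to $q=1+\sum_k\lambda_kq_k$. Here the $q_k$ form a real orthonormal basis of Laplace eigenfunctions, and the $\lambda_k$ are independent and uniform on $[-l_k,l_k]$, with $l_k>0$ decreasing faster than any power of $k$.

Let $S(t)$ be the $\mu$-probability that an orbit avoids $\Pi$ during $[0,|t|]$. Let Core be the distribution of $\omega$ whose Fourier transform is $S$, and let Band be $\rho(c)\,dc$.

**(III)** *Let $\epsilon_*=0$, and let $\mu$ give no weight to periodic orbits. For almost every $q$, condition (4) holds, and (I) applies to every closed $J$ that omits $0$. Moreover, if the intervals $W\subset(0,\epsilon_0]$ satisfy $\sup W\to0$ and $|W|/\hbar\to\infty$, then for every fixed $T$*

$$\frac1{|W|}\int_W\|\mathsf P-\mathrm{Core}-\mathrm{Band}\|_T\,d\epsilon\to0 .\tag{8}$$

We turn to the proofs. Put $U_\epsilon(t)=e^{-it(\mathcal H_\epsilon-E_m)/\hbar}$ and $u_a=\hat au$. We use the symbol calculus and Egorov's theorem [12]. These state that $\|\hat a\|=O(1)$ and that, up to errors $O(\hbar)$ in operator norm,

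$$\hat a\hat b=\widehat{ab},\quad \hat a^\dagger=\hat{\bar a},\quad g(Q)\hat a=\widehat{ga},\quad[\mathcal H_0,\hat a]=0,\quad U_\epsilon(-t)\,\hat a\,U_\epsilon(t)=\widehat{a\circ\psi_t^\epsilon}.\tag{9}$$

The errors are uniform for bounded $t$ and $\epsilon$, for $a,b$ in bounded subsets of $C_c^\infty$, and for $g$ in bounded subsets of $C^\infty$. If $a=1$ near $\Sigma$, then $u_a=u+o(1)$. Compact support can therefore be ignored in statements whose error is $o(1)$.

Changing $\chi$ to $\chi'$ changes $p$ by at most $\|\chi-\chi'\|_1$ in $L^1$. After convolving $\chi$ with a narrow Fejér kernel and rescaling $T$, we may assume that $\tilde\chi(t)=\int\chi(y)e^{-ity}dy$ vanishes for $|t|\ge1$.

We begin with the *perturbative regime and the crossover*, where the argument is a routine use of Egorov's theorem. Let $\epsilon\to0$, allowing $\epsilon=0$, and put $G_t=\int_0^tF_0\circ\phi_r\,dr$. Uniformly for bounded $y$ and $t$,

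$$U_{\epsilon+\hbar y}(t)\,u_a=U_\epsilon(t)\,u_{a\exp(-iyG_t)}+o(1).\tag{10}$$

To see this, differentiate $U_{\epsilon+\hbar y}(-t)U_\epsilon(t)u_{a\exp(-iyG_t)}$ in $t$. The propagators produce $i(\mathcal H_{\epsilon+\hbar y}-\mathcal H_\epsilon)/\hbar=iyF_0+o(1)$. By (9), this cancels the derivative of the symbol up to $o(1)$.

Suppose now that $s\to s_*<\infty$. Apply (10) starting from $U_0$, with $y=s$, and use $(\mathcal H_\epsilon-E_m)u=\epsilon F_\epsilon u$. This gives

$$\sum_nP(n|m)e^{-i\omega_nt}\to\langle e^{-is_*G_t}\rangle,\qquad
\sum_nc_n^2P(n|m)e^{-i\omega_nt}\to\langle F\,(F\circ\phi_t)\,e^{-is_*G_t}\rangle .\tag{11}$$

Let $L$ be the self-adjoint operator on $L^2(\mu)$ given by $-i$ times the derivative along $\phi_t$. The first limit is the Fourier transform of the spectral measure of $L+s_*F$ in the state $1$. For $s_*>0$, the limiting distribution of $c$ therefore has fourth moment

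$$\|(s_*^{-1}L+F)F\|^2=\langle F^4\rangle+s_*^{-2}\langle\dot F^2\rangle .\tag{12}$$

This exceeds the classical value when $\mu(\Omega)>0$.

For $s_*=0$, the second limit says that $c^2\mathsf P$, as a distribution of $\omega$, tends to the classical power spectrum $\tilde C$ of $F$. This is the first-order tail of [1], proportional to $\delta x^2$. If $\mu(\Omega)>0$, then for every $R$

$$\limsup\sum_{|c_n|\le R}c_n^2P(n|m)\le\tilde C(\{0\})<\langle F^2\rangle .$$

This again excludes the classical profile, and proves the converse in (I).

In the *non-perturbative regime* $s\to\infty$ we work with the operator $K=(\mathcal H_\epsilon-E_m)/\epsilon$. Its eigenvalues are the $c_n$, and $U(t):=U_\epsilon(t)=e^{-istK}$. Since $(\mathcal H_0-E_m)u_a=[\mathcal H_0,\hat a]u$ and $\hbar=O(1/s)$, we have

$$Ku=F_\epsilon u,\qquad Ku_a=u_{aF_\epsilon}+O(1/s).\tag{13}$$

It follows that $e^{i\tau K}u_{a\exp(-i\tau F_\epsilon)}$ has $\tau$-derivative $O(1/s)$ for bounded $\tau$. For real $a$, the amplitude $A(t)=\langle u_a,U(t)u_a\rangle$ therefore satisfies

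$$A(\tau/s)\to\langle a^2e^{-i\tau F}\rangle .\tag{14}$$

So the spectral measure of $K$ in $u_a$ converges weakly to the distribution of $F$ under $a^2\mu$.

To go beyond weak convergence, define

$$f_t[g]=\langle u,U(t)u_g\rangle,\qquad D_t=F_\epsilon\circ\psi_t^\epsilon-F_\epsilon .$$

For real $a,b$ and bounded $t$,

$$\langle u_b,U(t)u_a\rangle=f_t\big[a\,(b\circ\psi^\epsilon_t)\big]+O(1/s),\qquad f_t[gD_t]=O(1/s).\tag{15}$$

The first relation follows from (9). The second follows from (9) and (13), applied to the identity $\langle Ku,U(t)u_g\rangle=\langle u,U(t)Ku_g\rangle$. It is a selection rule: only orbits that return to their initial value of $F$ contribute.

Fix $a$ with $0\le a\le1$ and compact support $\Lambda\subset\Omega$. The smooth function $D_t/t=\int_0^1\dot F_\epsilon\circ\psi^\epsilon_{rt}\,dr$ is bounded away from zero on $\Lambda$ for $|t|\le t_0$, with some $t_0>0$, and for $\epsilon$ near $\epsilon_*$. We can thus divide by it in (15), as in the positive commutator method [14]. The result is $A(t)=O(1/(s|t|))$, and hence

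$$|A(t)|\le\frac{C}{1+s|t|}\qquad(|t|\le t_0).\tag{16}$$

The limit in (14) is consequently square integrable in $\tau$. So the distribution of $F$ under $a^2\mu$ has a density $\rho_a\in L^2$. Letting $a$ increase to the indicator of $\Omega$ proves that $\rho$ exists, and $\rho_a(c)=\int a^2d\nu_c$.

For any two vectors define $p_{w,v}(c)=\langle w,sT\chi(sT(c-K))v\rangle$, and abbreviate $p_a=p_{u_a,u_a}$. Positivity of $\chi$ and Plancherel's theorem give

$$|p_{w,v}|^2\le p_{w,w}\,p_{v,v},\qquad
\int|p_{w,v}|^2dc=\frac s{2\pi}\int|\tilde\chi(t/T)|^2\,|\langle w,U(t)v\rangle|^2dt .\tag{17}$$

The Fourier transform of $p_a$ is $\tilde\chi(\tau/(sT))A(\tau/s)$. On $|\tau|\le st_0$ we apply (14), (16) and dominated convergence. On the remaining range we use $|A(-t)|=|A(t)|$. This yields

$$\|p_a-\rho_a\|_2^2\le o(1)+s\int_{t_0}^{\max(t_0,T)}|A(t)|^2dt .\tag{18}$$

In particular $p_a\to\rho_a$ in $L^2$ if $T\le t_0$ and $sT\to\infty$. The same $t_0$ serves for every real symbol supported in $\Lambda$.

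The last term of (18) contains the *recurrences*. We bound them as follows. If $a',b'$ are real and supported in $\Lambda$, and $I$ is any time interval of length at most $t_0$, then

$$\limsup\ s\int_I|\langle u_{b'},U(t)u_{a'}\rangle|^2dt\le8\pi\int\rho_{a'}\rho_{b'}\,dc .\tag{19}$$

For the proof, let $t_1$ be the center of $I$. Apply (17) with $w=u_{b'}$, $v=U(t_1)u_{a'}$, $T=t_0$ and the Fejér kernel $\tilde\chi(t)=(1-|t|)_+$. Then $\tilde\chi(t/t_0)\ge\frac12$ on $I-t_1$. Since $U(t_1)$ commutes with $K$, we have $p_{v,v}=p_{a'}$. Thus the quantity under the upper limit in (19) is at most $8\pi\int p_{a'}p_{b'}\,dc$, and both factors converge in $L^2$ by (18).

The bound (19) is a product of two weights. If the returning orbits are sorted into many groups according to return time, the sum of these products becomes small, as in Wiener's lemma. We use this to show that (4) implies

$$s\int_{t_0}^T|A(t)|^2dt\to0\qquad\text{for every fixed }T>t_0.\tag{20}$$

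Consider the compact set of returns

$$Y=\{(t,z):\ t_0\le t\le T,\ \ z\in\Lambda,\ \ \psi_tz\in\Lambda,\ \ F(\psi_tz)=F(z)\}.$$

Divide $[t_0,T]$ into $N$ equal closed intervals $I_j$ of length at most $t_0$. Let $X_j$ and $X_j'$ be the sets of initial points $z$ and final points $\psi_tz$ of the returns with $t\in I_j$. Choose cutoffs $0\le a_j,b_j\le1$ that equal $1$ near $X_j$ and $X_j'$ respectively. For $t\in I_j$, (15) gives

$$A(t)-\langle u_{ab_j},U(t)u_{aa_j}\rangle=f_t[g]+O(1/s),\qquad g=a\,(a\circ\psi^\epsilon_t)\big(1-a_j\,(b_j\circ\psi_t^\epsilon)\big).$$

For $\epsilon$ near $\epsilon_*$, $|D_t|$ is bounded below on the support of $g$, uniformly for $t\in I_j$. Otherwise, points of these supports would accumulate at a point of $Y$ with $t\in I_j$, and $g$ vanishes near such a point. Hence $f_t[g]=f_t[(g/D_t)D_t]=O(1/s)$, which is negligible in (20).

Now apply (19), and let $a_j,b_j$ decrease to the indicators of $X_j,X_j'$. The integrands are dominated by $\rho_a^2$. With $\sigma_c=a^2\nu_c$ we obtain

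$$\limsup\ s\int_{t_0}^T|A|^2dt\le8\pi\int\sum_j\sigma_c(X_j)\,\sigma_c(X'_j)\,dc .\tag{21}$$

By the choice of $t_0$, two visits of an orbit to $\Lambda$ with equal values of $F$ are more than $t_0$ apart. Each point therefore belongs to at most $N_0=2(T/t_0+1)$ of the sets $X'_j$, whatever the value of $N$. The integrand in (21) is thus at most

$$N_0\,\rho_a(c)\max_j\sigma_c(X_j)\le N_0\,\rho_a(c)^2 .$$

For almost every $c$, the maximum tends to zero as $N\to\infty$. If it did not, a subsequence of maximizing intervals would shrink to some time $t_*$, with $\sigma_c(X_j)$ bounded below. These $X_j$ eventually lie in every neighborhood of the compact set $\{z:(t_*,z)\in Y\}$. That set would then have positive $\sigma_c$-measure, contrary to (4). Dominated convergence now proves (20).

We have shown that $p_a\to\rho_a$ in $L^2$ in both cases of (I). These functions are nonnegative, and $\int p_a=\|u_a\|^2\to\int\rho_a$. By Scheffé's lemma the convergence also holds in $L^1$.

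It remains to remove the cutoff. With $r=u-u_a$, (17) gives $|p-p_a|\le p_{r,r}+2\sqrt{p_{r,r}\,p_a}$. Since $J$ is closed and $sT\to\infty$, the weak convergence (14) gives

$$\limsup\int_Jp_{r,r}\,dc\le\zeta:=\int_{F\in J}(1-a)^2d\mu .$$

Therefore

$$\limsup\int_J|p-\rho|\,dc\le\zeta+2\sqrt\zeta+\|\rho-\rho_a\|_1 .$$

All three terms vanish as $a$ increases to the indicator of $\Omega$. This proves (I).

We next treat *analytic mixing systems*. Here $\nabla F\ne0$ almost everywhere, so $\mu(\dot F=0)=0$. For almost every $c$, the set $\Sigma\cap\{F=c\}$ is a compact analytic manifold, on which $\nu_c$ has a density. Each of its components is invariant under $P\mapsto-P$, because momentum spheres are connected for $d\ge2$.

Suppose that (4) fails at such a $c$ and some $t$. Then the analytic function $F\circ\psi_t-c$ vanishes on a subset of positive measure of a component $\Gamma^1$, and hence on all of $\Gamma^1$. By conservation of $\mathcal H_0+\epsilon_*F$, the image $\psi_t\Gamma^1$ lies in $\Sigma\cap\{F=c\}$. Being compact, connected and of full dimension, it is a component $\Gamma^2$. Time reversal gives $\psi_{-t}\Gamma^1=\Gamma^2$ as well, so $\psi_{2t}\Gamma^1=\Gamma^1$.

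The compact set $\bigcup_{|r|\le\eta}\psi_r\Gamma^1$ is then invariant under $\psi_{2t}$. It has interior points in its energy surface, because $\dot F\neq0$ somewhere on $\Gamma^1$. For small $\eta$ it is not the whole surface, because $F=c+O(\eta)$ on it. This contradicts mixing, and (4) follows.

To prove (7), it suffices to consider sequences with $\epsilon\to\epsilon_*$ and $s\to s_*\in[0,\infty]$. If $s_*<\infty$, then (11) shows that $\mathsf P$ and $\mathsf P_{\rm DR}$ have the same weak limit in $\omega$. Smearing with a fixed density turns this into $L^1$ convergence.

If $s_*=\infty$, note that $\mathsf P_{\rm DR}$ is the spectral measure of $L+sF_\epsilon$ in the state $1$. Replace $\mathcal H_0-E_m$ by $\hbar L$, $u$ by $1$, and $\hat a$ by multiplication by $a$. Then (2) and (9) hold with $\phi_t$ in place of $\psi^\epsilon_t$. The proofs of (I) and of (4) apply unchanged to this model. Both smeared distributions therefore converge to $\rho$, which proves (II).

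For an example, take a compact oriented hyperbolic surface, $E=\frac12$, $x_0=0$ and $V=xV_1(Q)$, with $V_1$ analytic and nonconstant. For small $\epsilon_0$ the relevant flows are volume-preserving Anosov flows, so each is either mixing or a suspension [15]. A suspension is impossible, since a closed orbit and its time reverse have opposite homology classes. On a compact arithmetic congruence surface, the Hecke eigenfunctions have the microcanonical limit without exception [16]. There (II) holds along the entire Hecke eigenbasis.

We come to the *piston*, and first establish three classical properties for almost every $q$. We use Fubini's theorem, and the fact that a nonzero continuous linear functional of $q$ vanishes with probability zero. We discard the periodic orbits. We also discard those that come to rest, or that meet $\partial\Pi$ tangentially or at an edge. The latter families have dimension smaller than $\dim\Sigma$.

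The first property is $\mu(Q\in\Pi,\ \dot F=0)=0$. It holds because $\dot F(z)$ is a nonzero functional of $q$ whenever $B(Q)\neq0$ and $P\ne0$.

The second property is that, for almost every $t>0$, the distribution of $G_t$ has no atoms on the set of orbits that meet $\Pi$ during $[0,t]$. Two orbits of energy $E$ that pass through the same position have equal speeds there. They are therefore not tangent, unless they coincide up to time shift and reversal. Hence almost every pair of orbit segments has finitely many crossings. If the first segment meets $\Pi$, it almost surely contains a point with $B\neq0$ that is not on the second. Then $G_t(z)-G_t(z')$ is a nonzero functional of $q$. So $G_t(z)\ne G_t(z')$ for almost all such pairs, as required.

The third property is (4). If it fails, take Lebesgue density points, within $\Gamma_c$, of the sets in (4). We obtain a set of positive $\mu$-measure of points $z$ for which there exist $t>0$ and $\kappa\in\mathbb R$ with

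$$F(\phi_tz)=F(z)\neq0,\qquad d(F\circ\phi_t)=\kappa\,dF\quad\text{on }T_z\Sigma .\tag{22}$$

A nonperiodic orbit that never comes to rest has only nontangential self-crossings, hence countably many. By invariance of $\mu$, for almost every $z$ the position $Q_t$ never returns to $Q_0$. Fix such a $z$.

Where $P\neq0$, the surface $\Sigma$ projects submersively onto position space. Thus (22) determines $F(Q_t)$ and $\nabla F(Q_t)$ linearly from $F(Q_0)$ and $\nabla F(Q_0)$, with coefficients smooth in $(t,\kappa)$. Since $Q_t\ne Q_0$ and $B(Q_t)\neq0$, finitely many of the $\lambda_k$ suffice, locally in $t$, to vary the data at $Q_t$ freely while holding those at $Q_0$ fixed. So (22) imposes $d+1$ independent affine equations on these $\lambda_k$, with only two parameters $(t,\kappa)$. As $d+1>2$, the solutions form a null set. A countable cover of the $t$ axis and Fubini's theorem complete the proof of (4).

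The first and third properties give the band, by (I). The *core* is found in the time domain, following the proposal of [1]; see also [17]. Fix a time $t$ for which the second property holds. We claim that

$$\frac1{|W|}\int_W\big|\langle u,U_\epsilon(t)u\rangle-S(t)\big|\,d\epsilon\to0 .\tag{23}$$

Let $\mathcal O$ be the open set of points whose orbits avoid $\Pi$ during $[0,t]$. Take $b\in C_c^\infty(\mathcal O)$ with $0\le b\le1$. By (9), $F_\epsilon U_0(r)u_b=O(\hbar)$ for $0\le r\le t$ and small $\epsilon$. Duhamel's formula gives $U_\epsilon(t)u_b=U_0(t)u_b+O(\epsilon)$, and hence $\langle u,U_\epsilon(t)u_b\rangle\to\langle b\rangle$.

For the remainder put $a=1-b$, $v_y=u_{a\exp(-iyG_t)}$ and $w=U_\epsilon(-t)u$. By (10),

$$\langle u,U_{\epsilon+\hbar y}(t)u_a\rangle=\langle w,v_y\rangle+o(1).$$

Multiply each $v_y$ by a phase that makes this overlap nonnegative, and apply the Cauchy-Schwarz inequality. For fixed $R$,

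$$\Big(\frac1R\int_0^R|\langle w,v_y\rangle|\,dy\Big)^2\le\frac1{R^2}\int_0^R\!\!\int_0^R\big|\langle a^2e^{-i(y-y')G_t}\rangle\big|\,dy\,dy'+o(1),$$

uniformly for $\epsilon\in W$. Wiener's lemma states that the Fourier transform of a finite measure without atoms has zero mean square. So the upper limit of the double average, as $R\to\infty$, is at most $\int_{\mathcal O}a^2d\mu$. Shifting $\epsilon$ by $\hbar y$ changes an average over $W$ by $O(\hbar R/|W|)$. Now let $\hbar\to0$, then $R\to\infty$, and then let $b$ increase to the indicator of $\mathcal O$. This proves (23).

By (23), every vague limit of the $W$-averaged distribution of $\omega$ has Fourier transform $S$. So Core is a positive measure, of mass $S(0+)=\mu(Q\notin\Pi)$. By the first property, Band has the complementary mass $\mu(Q\in\Pi)$.

Since $\tilde\chi$ has compact support, (23) gives convergence to the smeared Core on $|\omega|\le R$, in the mean over $W$. After a vanishing fraction of $W$ is removed, $s\to\infty$ uniformly, and (I) gives convergence to Band on $|c|\ge1/R$. These two regions are eventually disjoint. For large $R$ they carry almost all of Core and Band respectively, and therefore almost all of the unit mass of $\mathsf P$. This proves (8).

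We can now compare with the scenario of [1]. In (12), the term $\langle F^4\rangle$ is the classical prediction, and $s^{-2}\langle\dot F^2\rangle$ is the prediction of first-order perturbation theory. They are equal at

$$\delta x_*=\hbar\,\big(\langle\dot F^2\rangle/\langle F^4\rangle\big)^{1/2}.\tag{24}$$

For a wall that varies on the single scale $\ell$, and a particle of speed $v$, one has $F\sim E/\ell$ and $\dot F\sim vE/\ell^2$ within $\Pi$. Then $\delta x_*\sim\lambda_B$, whatever the softness or the area of the piston. The first-order tail holds for $\delta x\ll\delta x_*$. For $\delta x\gg\delta x_*$ the classical band is fully exposed, and so is the semiclassical core for most classically small displacements. If the classical survival probability is exponential, the core is the Lorentzian of [1].

Thus, as $\hbar\to0$ at fixed geometry, the scales $\delta x_{\rm NU}$, $\delta x_{\rm prt}$ and $\delta x_{\rm SC}$ are replaced by a single crossover of order $\hbar$. The proofs give no rate of convergence and do not cover hard walls. They also do not reach the level spacing, on which the smallest scale $\delta x_c^{\rm qm}$ depends.

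---

[1] D. Cohen and E. J. Heller, Phys. Rev. Lett. **84**, 2841 (2000).

[2] D. Cohen and T. Kottos, Phys. Rev. E **63**, 036203 (2001); arXiv:nlin/0001026.

[3] D. Cohen, A. Barnett and E. J. Heller, Phys. Rev. E **63**, 046207 (2001); arXiv:nlin/0008040.

[4] L. Benet et al., *Fluctuations of wave functions about their classical average*, arXiv:nlin/0207039.

[5] E. J. Heller, J. Chem. Phys. **68**, 2066 (1978).

[6] J. Vaníček, Phys. Rev. E **70**, 055201(R) (2004).

[7] I. García-Mata, A. J. Roncaglia and D. A. Wisniacki, arXiv:1610.08874.

[8] A. M. Ozorio de Almeida, arXiv:2203.10668 and arXiv:2210.04078.

[9] J. A. Toth and S. Zelditch, Geom. Funct. Anal. **23**, 715 (2013); arXiv:1104.4531.

[10] S. Dyatlov and M. Zworski, Nonlinearity **26**, 35 (2013); arXiv:1204.0284.

[11] Y. Canzani, J. Galkowski and J. A. Toth, Commun. Math. Phys. **360**, 619 (2018); arXiv:1705.09595.

[12] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chapters 5, 14 and 15.

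[13] B. Helffer, A. Martinez and D. Robert, Commun. Math. Phys. **109**, 313 (1987).

[14] E. Mourre, Commun. Math. Phys. **78**, 391 (1981).

[15] D. V. Anosov, Proc. Steklov Inst. Math. **90** (1967); J. F. Plante, Amer. J. Math. **94**, 729 (1972).

[16] E. Lindenstrauss, Ann. of Math. **163**, 165 (2006).

[17] A. Goussev and K. Richter, Phys. Rev. E **75**, 015201(R) (2007); arXiv:nlin/0608061.
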